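# A short proof of rigidity for the spine of the outer space of a universal Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_n$ be the free product of $n$ groups of order two, and let $K_n$ be the spine of its Guirardel–Levitt outer space. Guerch proved that $\mathrm{Aut}(K_n)=\mathrm{Out}(W_n)$ for $n\ge4$. We give a short proof that uses only elementary Bass–Serre theory.

## 1. Introduction

**Theorem** (Guerch [G1, Theorem 1.1]). *For every $n\ge4$, the natural homomorphism from $\mathrm{Out}(W_n)$ to the group $\mathrm{Aut}(K_n)$ of simplicial automorphisms of $K_n$ is an isomorphism.*

**Previous work.** Bridson and Vogtmann [BV] proved the analogous theorem for free groups. Piggott [P] proved it for the McCullough–Miller space of $W_n$, which is a different complex. Guerch later obtained further rigid models for $\mathrm{Out}(W_n)$ in [G2].

To my knowledge, the only previous proof of the Theorem is the one in [G1]. It passes through a subgraph $L_n\subset K_n$ of star-shaped graphs of groups and has three parts:

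- $L_n$ is shown to be rigid, by introducing two complexity functions and counting paths in balls of radius four.
- $L_n$ is shown to be invariant, by classifying the join decompositions of links.
- An automorphism fixing $L_n$ is shown to be trivial, by a long induction with many cases.

**What is new.** The contribution of this paper is the proof, which needs none of these three parts. We work with trivalent trees instead of stars. The key observation is that a trivalent tree can be read off from the list of its collapsible edge sets. There are four short steps:

1. Automorphisms of $K_n$ preserve the collapse order.
2. On a trivalent tree and its collapses, an automorphism is induced by an isomorphism of finite trees, and hence by an element of $\mathrm{Out}(W_n)$.
3. If an automorphism fixes a trivalent tree and its collapses, the same holds after a flip.
4. Flips connect all trivalent trees.

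The argument is uniform in $n\ge4$. It uses no result of [BV], [P], [G1] or [G2], and it does not use the contractibility of outer space. Section 4 also deduces Guerch's companion theorem on the free splitting complex.

**Credit for ideas.** Propagation along flips is a standard strategy for arc complexes of surfaces; see Ivanov [I] and Irmak–McCarthy [IM]. Step 2 is in the spirit of Whitney's reconstruction of a graph from its cycles [W]. Recording edges by partitions is standard and is also done in [G1]. Step 4 combines two known facts: nearest-neighbour interchanges connect labelled trivalent trees [R], and permutations and partial conjugations generate $\mathrm{Aut}(W_n)$ (see [M]). We prove both.

## 2. The spine

Fix $n\ge4$ and write $W=W_n$. A *basis* is a set of $n$ involutions such that $W$ is the free product of the subgroups they generate. A basis contains exactly one element of each conjugacy class of involutions. Every bijection between two bases extends to an automorphism of $W$.

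A *shape* is a finite tree with $n$ *marked* vertices in which every unmarked vertex has valence at least three. Consider the $W$-trees $T$ whose quotient graph of groups $\overline T$ is a shape, with groups of order two at the marked vertices and trivial groups on all other vertices and edges. Let $\mathcal P$ be the set of these trees up to equivariant isomorphism.

We use the following form of Bass–Serre theory [S, Chapter I, §4].

> The tree $\overline T$ lifts isomorphically to a subtree $D\subset T$. Any such lift is called a *fundamental domain*. Label each marked vertex of $D$ by the involution fixing it. The labels form a basis, and the labelled shape $D$ determines $T$. Conversely, every shape labelled by a basis arises in this way.

We write $T=[D]$. An automorphism $\phi$ of $W$ acts by applying $\phi$ to the labels: $\phi[D]=[\phi D]$. Inner automorphisms act trivially.

Let $E(T)$ be the edge set of $\overline T$. For $F\subseteq E(T)$, let $T/F$ be obtained by collapsing all edges of $T$ lying over $F$. It belongs to $\mathcal P$ exactly when $F$ contains no path joining two distinct marked vertices. In that case we call $F$ *collapsible*, and $[D]/F=[D/F]$.

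Order $\mathcal P$ by $T/F\le T$. The *spine* $K_n$ [GL] is the simplicial complex whose simplices are the chains of $\mathcal P$.

### Edges as partitions

We will use the following observation twice.

> $(\ast)$ Delete at most three edges from a shape. Then every remaining component contains a marked vertex, unless the deleted edges are the three edges at an unmarked trivalent vertex.

Indeed, a component consisting of $k$ unmarked vertices meets at least $3k-2(k-1)=k+2$ deleted edges.

The marked vertices of $\overline T$ correspond canonically to the conjugacy classes of involutions. Each edge of $\overline T$ therefore partitions these classes into two sets. By $(\ast)$, distinct edges give distinct partitions.

*From now on we identify each edge with its partition.* A collapse does not change the partition of a surviving edge, so $E(T/F)=E(T)\setminus F$. Hence, for collapsible $F$ and $F'$,
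$$T/F\le T/F'\iff F\supseteq F'. \tag{1}$$
In particular, distinct collapsible sets give distinct elements of $\mathcal P$.

### Rank

The *rank* $r$ of $T$ is the number of unmarked vertices of $\overline T$. Collapsing one collapsible edge lowers the rank by one. Every edge at an unmarked vertex is collapsible, so the minimal elements of $\mathcal P$ are those of rank $0$.

Counting valences gives $2(n+r-1)\ge n+3r$, so $r\le n-2$. Equality holds exactly when all marked vertices are leaves and all unmarked vertices are trivalent. Otherwise a fundamental domain has a marked vertex of valence at least two or an unmarked vertex of valence at least four. Pulling two of its edges onto a new adjacent unmarked vertex then gives a larger element of $\mathcal P$.

Thus the maximal elements are those of rank $n-2$. Every maximal chain has the form $T_0<\dots<T_{n-2}$, with $T_i$ of rank $i$.

### Maximal elements and flips

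Let $T$ be maximal. The projection $T\to\overline T$ is injective on the edges at any vertex with trivial stabilizer. A fundamental domain is therefore determined by any one of its non-leaf vertices. Consequently,
$$\text{the fundamental domains of a maximal tree are translates of one another.} \tag{2}$$

An edge of $\overline T$ is a *leaf edge* if it ends at a leaf, and is *interior* otherwise. A *tripod* is the set of three edges at a trivalent vertex of $\overline T$.

Every single edge of $\overline T$ is collapsible. Two maximal elements $T,T'$ are *related by a flip* if $T/e=T'/e'$ for some edges $e,e'$.

**Lemma 1.** *Let $T$ be maximal, let $e\in E(T)$, and put $S=T/e$.*

*(a) If $e$ is a leaf edge, at most two maximal elements lie above $S$.*

*(b) If $e$ is interior, a maximal element above $S$ is determined by how its extra edge separates the four edges at the four-valent vertex of $\overline S$ into two pairs.*

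*Proof.* Let $T'>S$ be maximal, so that $S=T'/e'$ for some edge $e'$. The image of $e'$ is the unique vertex of even valence in $\overline S$. This valence is two if $e'$ is a leaf edge and four if $e'$ is interior. So $e'$ has the same type as $e$.

Fix a lift $v\in S$ of this vertex. In both cases $v$ has four edges in $S$. Its preimage in $T'$ is a segment, with two of these four edges attached at each end. In case (b) the segment is a single edge. In case (a) it consists of two edges exchanged by the involution $x$ fixing $v$.

The resulting pairing of the four edges determines $T'$: one recovers $T'$ from $S$ by pulling the pairs apart along such a segment, equivariantly at all translates of $v$.

In case (b), the edges at $v$ project bijectively to the edges at its image in $\overline S$, which gives the claim. In case (a), the edges at $v$ have the form $a,xa,b,xb$, and $x$ exchanges the two pairs. The only possible pairings are $\{a,b\}\mid\{xa,xb\}$ and $\{a,xb\}\mid\{xa,b\}$. ∎

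## 3. Proof of the Theorem

Throughout this section, $f$ denotes a simplicial automorphism of $K_n$.

### Step 1. The order

**Lemma 2.** *The map $f$ is an automorphism of the poset $\mathcal P$.*

*Proof.* We claim that $V\in\mathcal P$ is minimal if and only if, for every maximal simplex $\sigma$ containing $V$, the face $\sigma\setminus\{V\}$ lies in at least three maximal simplices. Write $\sigma=(T_0<\dots<T_{n-2})$ with $V=T_i$. We count the elements that can occupy position $i$ when the others are kept fixed.

- If $i=0$, we may collapse any edge at the unmarked vertex of $\overline{T_1}$. This gives at least three.
- If $0<i<n-2$, then $T_{i-1}=T_{i+1}/\{a,b\}$ for two edges $a,b$. By (1), there are exactly two.
- If $i=n-2$, choose $\sigma$ with $T_{n-3}=V/e$ for a leaf edge $e$. By Lemma 1(a), there are at most two.

This proves the claim, so $f$ preserves the set of minimal elements. Let $m(T)$ be the finite number of minimal elements $\le T$. These are exactly the minimal elements equal or adjacent to $T$, so $m(fT)=m(T)$.

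Suppose $S<T$, and choose $e\in E(T)\setminus E(S)$. Starting from $T$, repeatedly collapse an edge other than $e$ at an unmarked vertex. This ends at a minimal element that still has the edge $e$, and so is not $\le S$. Hence $m(S)<m(T)$.

The $f$-invariant function $m$ therefore determines which of two adjacent vertices is the larger. ∎

### Step 2. Recovering a trivalent tree

**Lemma 3.** *For each maximal $T$ there is an isomorphism of trees $f_T:\overline T\to\overline{fT}$ such that*
$$f(T/F)=(fT)/f_T(F)\quad\text{for every collapsible }F\subseteq E(T). \tag{3}$$

*Proof.* By Lemma 2, $fT$ is maximal, and $f$ maps the elements below $T$ isomorphically onto those below $fT$. The elements immediately below $T$ are the $T/e$. So the equation $f(T/e)=(fT)/f_T(e)$ defines a bijection $f_T:E(T)\to E(fT)$.

If $f(T/F)=(fT)/F'$, then (1) gives
$$e\in F\iff T/F\le T/e\iff (fT)/F'\le (fT)/f_T(e)\iff f_T(e)\in F'.$$
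This proves (3), and shows that $f_T$ matches the collapsible sets of the two trees. It therefore also matches their minimal non-collapsible sets, which are the leaf-to-leaf paths.

Now *three distinct edges form a tripod if and only if no leaf-to-leaf path contains exactly one of them*. Indeed, such a path contains zero or two edges of any tripod. Conversely, suppose $a,b,c$ do not form a tripod. By $(\ast)$, each component left after deleting them contains a leaf of $\overline T$. A path joining such leaves in the two components adjacent to $a$ contains $a$, but neither $b$ nor $c$.

Thus $f_T$ matches tripods with tripods. The trivalent vertices correspond to the tripods, and the leaves correspond to the edges lying in only one tripod. Hence $f_T$ is induced by an isomorphism of trees. ∎

### Step 3. Crossing a flip

Say that $f$ is *trivial at* a maximal element $T$ if it fixes every element $\le T$. By (1) and (3), this holds if and only if $fT=T$ and $f_T$ fixes every edge.

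**Lemma 4.** *If $f$ is trivial at $T$, and $T'$ is related to $T$ by a flip, then $f$ is trivial at $T'$.*

*Proof.* Write $S=T/e=T'/e'$. Put $T''=fT'$, $h=f_{T'}$ and $e''=h(e')$. Then $T''/e''=fS=S$. So $h$ restricts to a permutation of
$$E(S)=E(T')\setminus\{e'\}=E(T'')\setminus\{e''\}.$$

If the edge $a$ is collapsible in $S$, then (3) gives
$$S/a=f(S/a)=f(T'/\{e',a\})=T''/\{e'',h(a)\}=S/h(a),$$
so $h(a)=a$.

If $a$ is not collapsible in $S$, then $\{e,a\}$ is a leaf-to-leaf path in $\overline T$. There is at most one such $a$, since otherwise three leaf edges would share a vertex, forcing $n=3$. (This is where we need $n\ge4$.) A permutation cannot move exactly one element, so $h$ fixes all of $E(S)$.

Next we show that $T''=T'$.

- If $e$ is a leaf edge, then $f$ permutes the at most two maximal elements above $S$ and fixes $T$. So it fixes $T'$.
- If $e$ is interior, let $\{e',a,b\}$ and $\{e',c,d\}$ be the tripods of $T'$ containing $e'$. Applying $h$ shows that $\{e'',a,b\}$ and $\{e'',c,d\}$ are tripods of $T''$. Lemma 1(b) gives $T''=T'$.

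Finally, $h$ is now a permutation of $E(T')$ fixing every edge other than $e'$. So it fixes $e'$ too. ∎

### Step 4. Connectivity

**Lemma 5.** *Any two maximal elements are connected by a sequence of flips.*

*Proof.* **A fixed basis.** Consider trivalent trees with the same set of leaf labels, and choose two labels $y,z$. Suppose the path between them has an interior edge $e$, preceded by $a$ and followed by $b$. Collapse $e$ and re-expand so that $a$ and $b$ are paired. This flip shortens the path.

So in any such tree we can arrange that $y$ and $z$ have a common neighbour. Delete these two leaves and regard that neighbour as a new leaf. By induction on the number of leaves, starting from the unique tree with three leaves, all the trees are connected by flips at interior edges.

**Changing the basis.** A *move* replaces one element $y$ of a basis by $zyz$, where $z$ is another element of the basis. Choose a trivalent shape $D$ labelled by this basis in which $y$ and $z$ have a common neighbour. Let $D'$ be obtained by changing the label $y$ to $zyz$, and let $e$ be the leaf edge at $z$.

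In $D/e$, an edge $a$ joins the vertex labelled $z$ to the leaf labelled $y$. Replacing $a$ by its translate $za$ gives another fundamental domain of $[D/e]$, whose labelled shape is $D'/e$. Thus $[D]/e=[D']/e$, and the move is realized by a flip.

**Moves connect all bases.** This is the classical Nielsen argument. Fix a basis $X$ and write elements of $W$ as reduced words in $X$. Each involution has reduced form $uxu^{-1}$ with $x\in X$. Call $ux$ its *head*.

Starting from any basis, apply moves to reach a basis $Y$ whose total length no move decreases. Then no head of an element of $Y$ is a prefix of another. Otherwise $Y$ would contain reduced words $z=uxu^{-1}$ and $y=uxtxu^{-1}$, and $zyz=utu^{-1}$ would be shorter than $y$.

Let $y$ have head $ux$, and suppose $w$ does not begin with $ux$. Then the reduced form of $u^{-1}w$ does not begin with $x$, so $yw=ux(u^{-1}w)$ begins with $ux$. By induction, any nonempty product $y_1\cdots y_k$ of elements of $Y$ with $y_i\ne y_{i+1}$ begins with the head of $y_1$.

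Each letter $x\in X$ is such a product. It is therefore the head of an element of $Y$, which must be $x$ itself. Hence $Y=X$. ∎

### Conclusion

*Surjectivity.* Let $f\in\mathrm{Aut}(K_n)$. Choose a maximal $T=[D]$ and write $fT=[D']$. Lemma 3 gives a tree isomorphism $f_T:D\to D'$. Let $\phi\in\mathrm{Aut}(W)$ send the label of each leaf $v$ to the label of $f_T(v)$. Then, for every collapsible $F$,
$$\phi(T/F)=[D'/f_T(F)]=f(T/F).$$
So $\phi^{-1}f$ is trivial at $T$. By Lemmas 4 and 5, it is trivial at every maximal element. Every element of $\mathcal P$ lies below a maximal one, so $f=\phi$ on $K_n$.

*Injectivity.* Suppose $\phi\in\mathrm{Aut}(W)$ acts trivially on $K_n$, and let $T=[D]$ be maximal. Then $[\phi D]=[D]$. By (2), after composing $\phi$ with an inner automorphism, we may assume that $\phi$ permutes the labels of $D$ according to a tree automorphism $h$ of $D$.

For every edge $e$ we have $T/e=\phi(T/e)=T/h(e)$. So $h$ fixes every edge, and hence every leaf. Thus $\phi$ fixes a basis pointwise and is the identity. This proves the Theorem. ∎

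## 4. The free splitting complex

A *free splitting* of $W$ is a minimal $W$-tree, not a point, with trivial edge stabilizers, in which every vertex with trivial stabilizer has valence at least three. Let $\overline K_n$ be the complex of chains of free splittings, taken up to equivariant isomorphism and ordered by collapse.

**Corollary** (Guerch [G1, Theorem 1.2]). *For $n\ge4$, the natural map $\mathrm{Out}(W_n)\to\mathrm{Aut}(\overline K_n)$ is an isomorphism.*

*Proof.* Let $S$ be a free splitting. Since $W$ is finitely generated with finite abelianization, the quotient of $S$ is a finite tree, and $W$ has no infinite cyclic free factor. By Kurosh's subgroup theorem, the nontrivial vertex groups of a fundamental domain are then free products of groups of order two. Their generators together form a basis.

Replacing each such vertex by a path labelled by its generators shows that $S$ is a collapse of an element of $\mathcal P$. So $S=T/F$, where $T=[D]$ is maximal in $\mathcal P$ and $F\subsetneq E(T)$. Formula (1) holds for all proper subsets of $E(T)$, with the same proof.

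Following [G1], we show that $S\in\mathcal P$ if and only if $S$ has finitely many neighbours in $\overline K_n$.

- Suppose $S\in\mathcal P$. It has finitely many collapses. A splitting that collapses onto $S$ has finite vertex stabilizers, so it lies in $\mathcal P$. Its fundamental domains project to fundamental domains of $S$ with the same labels. The locally finite tree $S$ has finitely many fundamental domains up to translation, and a basis labels only finitely many shapes. So $S$ has finitely many neighbours.

- Suppose $S\notin\mathcal P$. Then $F$ contains the path between two leaves, labelled $y$ and $z$. Let $D_k$ be obtained from $D$ by conjugating these two labels by $(yz)^k$. This preserves $\langle y,z\rangle$, so $[D_k]/F=S$. If $[D_k]=[D_l]$, then by (2) a single element of $W$ conjugates the labels of $D_k$ to those of $D_l$. It centralizes the other $n-2\ge2$ labels, so it is trivial, and $k=l$. So $S$ has infinitely many neighbours.

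Every $f\in\mathrm{Aut}(\overline K_n)$ therefore preserves $K_n$. By the Theorem, it suffices to show that $f$ is the identity if it fixes $K_n$ pointwise.

For each maximal $T$, such an $f$ permutes the neighbours $T/F$ of $T$ and fixes every $T/e$. By (1), the nonempty set $F$ consists of exactly those $e$ for which $T/e$ is equal or adjacent to $T/F$. So $f$ fixes every $T/F$. ∎
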